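\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{remark}{section}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S.\arabic{lemma}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\T}{\mathrm{\scriptscriptstyle T}}

\title{\bf On the consistency of robust adjusted profile scores in Mendelian randomization}
\author{Claude}
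\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we settle the consistency problem for the robust adjusted profile score (RAPS) estimator in summary-data Mendelian randomization, which was left open by Zhao, Wang, Hemani, Bowden and Small. Under normal pleiotropy, the answer depends on a standardized causal effect $r$. We find the sharp threshold for Huber's score with its usual tuning and for logistic scores. Below the threshold, with probability tending to one, the RAPS equations have exactly one root in the whole parameter space, and this root is consistent and asymptotically normal with many weak instruments. Above it, some designs have inconsistent roots. The threshold for Huber's score lies between $6.4$ and $6.5$, whereas Tukey's biweight admits inconsistent roots at every $r$. Under symmetric contaminated pleiotropy, RAPS may have no consistent root at all. We therefore propose a corrected logistic score. All of its roots are consistent and asymptotically normal under symmetric pleiotropy, with no moment condition and no restriction on $r$. It tolerates a positive fraction of arbitrary pleiotropic effects, and under normal pleiotropy it selects the consistent RAPS root.
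\end{abstract}

\section{Introduction}\label{sec.intro}

Mendelian randomization is a routine tool for causal inference in epidemiology and genetics. It uses genetic variants as instruments for an exposure \citep{DS03}, and it is usually carried out with published summary statistics from two samples. For $p$ independent variants, the standard model \citep{Zhao20} is
\begin{equation}\label{eq.model}
X_j=\gamma_j+\sqrt{a_j}\,\xi_j,\qquad Y_j=\beta_0\gamma_j+\alpha_j+\sqrt{b_j}\,\zeta_j,\qquad j=1,\dots,p.
\end{equation}
Here $X_j$ and $Y_j$ are the estimated associations of variant $j$ with the exposure and the outcome, and $a_j,b_j>0$ are their known sampling variances. The $\gamma_j$ are unknown constants, $\beta_0$ is the causal effect, and $\alpha_j$ is a direct, or pleiotropic, effect. The variables $\xi_j,\zeta_j$ are standard normal, and all the $\xi_j,\zeta_j,\alpha_j$ are independent.

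Two features make model \eqref{eq.model} difficult: most instruments are weak, and some pleiotropic effects are large. Weak instruments bias the inverse-variance weighted estimator of \citet{Burgess13}. This bias is removed by the adjusted profile score of \citet{Zhao20} and the debiased estimator of \citet{Ye21}; see \citet{Tse26} for a recent comparison without pleiotropy. These methods use a quadratic loss and are sensitive to outliers. Conversely, methods based on medians, quantiles or robust regression \citep{Bowden16,Rees19,StPierre26} resist outliers but are not designed to remove weak-instrument bias. The robust many-instrument estimators of \citet{Solvsten20} require individual-level data.

The widely used robust adjusted profile score (RAPS) of \citet{Zhao20} addresses both features. For $\bt=(\beta,\nu)^\T\in\Theta=\R\times[0,\infty)$, put
\[
v_j=a_j\beta^2+b_j+\nu,\qquad t_j=\frac{Y_j-\beta X_j}{\sqrt{v_j}},\qquad w_j=\frac{a_j}{v_j}.
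\]
Let $\psi$ be an odd score function, and let $\delta=\E\{Z\psi(Z)\}$ with $Z\sim\cN(0,1)$. A RAPS estimator is a root of
\begin{equation}\label{eq.raps}
\sum_{j=1}^p\psi(t_j)\frac{\partial t_j}{\partial\beta}=0,\qquad V(\bt):=\sum_{j=1}^pw_j\{t_j\psi(t_j)-\delta\}=0.
\end{equation}
For $\psi(t)=t$ and normal $\alpha_j$, \citet{Zhao20} proved that all roots in a bounded set are consistent. For robust scores they proved only local identification. Their discussion states that consistency is ``still open'' because \eqref{eq.raps} may have several roots, and it suggests starting from another estimator that is both robust and consistent. For related equations, \citet{Zhao19} choose among roots by their distance to the nonrobust profile likelihood estimator. To our knowledge, the consistency problem has remained unsolved.

To see the obstacle, note that $-\partial t_j/\partial\beta=X_j/\sqrt{v_j}+\beta w_jt_j$. Hence \eqref{eq.raps} is equivalent to $U=V=0$, where
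\begin{equation}\label{eq.U}
U(\bt)=\sum_{j=1}^p\Big\{\frac{X_j\psi(t_j)}{\sqrt{v_j}}+\beta w_j\delta\Big\}.
\end{equation}
The error in $X_j$ contributes $-\beta w_j\E\psi'(t_j)$ to the mean of the first term. For a linear score, the second term cancels this at every $\bt$. For a bounded score it need not. At a wrong $\beta$, strong instruments have large residuals and inflate $\nu$. This shrinks the residuals of the weak instruments and raises their $\E\psi'(t_j)$, so the attenuation bias returns. Whether the bias can create a false root depends on the standardized causal effect
\begin{equation}\label{eq.r}
r=|\beta_0|\max_{j\le p}\Big(\frac{a_j}{b_j+\nu_0}\Big)^{1/2},
\end{equation}
where $\nu_0$ is the variance of the $\alpha_j$.

\begin{example}\label{ex.scores}
We treat three families of scores in detail: {\rm(i)} Huber's score $\max\{-c,\min(t,c)\}$, usually with $c=1.345$; {\rm(ii)} the logistic score $\tanh(t/c)$; {\rm(iii)} Tukey's biweight $t(1-t^2/c^2)_+^2$. For the last we always take $c^2>12$, which includes the usual $c=4.685$.
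\end{example}

We make four contributions.

\textit{First}, for monotone scores we prove that RAPS has a unique root in all of $\Theta$ when $r$ is below an explicit constant. The root is consistent and asymptotically normal, even when the average instrument strength tends to zero.

\textit{Second}, we show that this constant is sharp for Huber's score with $c\le\sqrt2$ and for every logistic score. For the biweight, false roots can occur at every $r$.

\textit{Third}, we show that symmetric outliers among the $\alpha_j$ can leave RAPS with no root near $\beta_0$.

\textit{Last}, we construct a robust and consistent estimator of the kind called for by \citet{Zhao20}. It needs neither a starting value nor any moment of $\alpha_j$.

Section~\ref{sec.method} states the results, and Section~\ref{sec.app} evaluates them for the scores in Example~\ref{ex.scores}. Section~\ref{sec.disc} discusses their scope. The theorems are proved in the supplementary material at the end.

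\textbf{Notations}. Limits are taken as $p\to\infty$. The effect $\beta_0$ and the score $\psi$ are fixed, while all other quantities may depend on $p$. We write $x\lesssim y$ if $x\le Cy$ for a constant $C$ free of $j$, $p$ and $\bt$, and $x\asymp y$ if $x\lesssim y\lesssim x$. ``With probability approaching one'' is shortened to w.p.a.1. The standard normal density and distribution function are $\phi$ and $\Phi$. Finally,
\[
S=\sum_{j=1}^p\gamma_j^2,\qquad \Gamma=1+\max_{j\le p}|\gamma_j|,\qquad \rho_p=\sqrt p/S .
\]

\section{Methodology}\label{sec.method}

\subsection{RAPS Estimation with Asymptotics}

For $m\in\R$ and $u>0$, define
\[
g(m,u)=\E\psi(m+\sqrt uZ),\qquad K(m,u)=\E\psi'(m+\sqrt uZ),\qquad A(m,u)=m\,g(m,u).
\]
Write $k(u)=K(0,u)$. Gaussian integration by parts \citep{Stein81} gives $\delta=k(1)$. We set $\kappa=-k'(1)/\delta$ and work under the following conditions.

\begin{assumption}\label{a.var}
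There is $\varepsilon=\varepsilon_p\in(0,1]$ such that $a_j\asymp b_j\asymp\varepsilon$.
\end{assumption}

\begin{assumption}\label{a.str}
$S+\varepsilon p\asymp p$ and $\Gamma\rho_p\to0$.
\end{assumption}

\begin{assumption}\label{a.normal}
$\alpha_j\sim\cN(0,\nu_0)$, where $\varepsilon+\nu_0\asymp1$ and $\sqrt p\,\nu_0\to\infty$.
\end{assumption}

\begin{assumption}\label{a.psi}
The score $\psi$ is odd and absolutely continuous, $\psi$ and $\psi'$ have bounded variation on $\R$, $\delta>0$, and $0<\kappa<1$.
\end{assumption}

\begin{remark}
The equations \eqref{eq.raps} are equivariant under a common rescaling of the $X_j$ and $Y_j$, so the unit of measurement is ours to choose. \citet{Zhao20} take variances of order $1/n$, where $n$ is the sample size, together with $\nu_0\asymp1/p$ and bounded $S$. If $S\asymp1$ in their units, multiplying the data by $\min(n,p)^{1/2}$ gives our scaling with $\varepsilon=\min(1,p/n)$. Then $\rho_p\to0$ is their condition $p/n^2\to0$ for the quadratic loss. The additional factor $\Gamma$ excludes a dominant instrument. When $\varepsilon=1$ and the $\gamma_j$ are bounded, Assumption~\ref{a.str} reduces to $S/\sqrt p\to\infty$, which is also the strength condition of \citet{Ye21}.
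\end{remark}

Let $\bt_0=(\beta_0,\nu_0)^\T$ and $v_{0j}=v_j(\bt_0)$. Our first result is local.

\begin{theorem}\label{t.local}
Suppose that Assumptions \ref{a.var}--\ref{a.psi} hold, and let $\rho_p/h_p\to0$ and $\Gamma h_p\to0$. Then w.p.a.1 the equations \eqref{eq.raps} have exactly one root $\widehat\bt\in\Theta$ with $|\widehat\beta-\beta_0|\le h_p$ and $|\widehat\nu-\nu_0|\le h_p$. It satisfies $\widehat\nu-\nu_0=O_p(p^{-1/2})$ and
\[
\delta IB^{-1/2}(\widehat\beta-\beta_0)\to_d\cN(0,1),
\]
where $I=\sum_j\gamma_j^2/v_{0j}\asymp S$ and
\[
B=\E\psi^2(Z)\Big\{I+\sum_j\frac{a_j(b_j+\nu_0)}{v_{0j}^2}\Big\}
+\frac{\beta_0^2\,{\rm var}\{Z\psi(Z)\}}{(1-\kappa)^2}\sum_j\frac{a_j^2}{v_{0j}^2}\asymp p .
\]
The limit is unchanged if $I$ and $B$ are evaluated at $\widehat\bt$ with $X_j^2-a_j$ in place of $\gamma_j^2$.
\end{theorem}

Theorem~\ref{t.local} does not say whether a computed root is $\widehat\bt$. For the global question we consider monotone scores.

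\begin{assumption}\label{a.mono}
The score $\psi$ is odd, bounded, Lipschitz and not identically zero. It is nondecreasing and concave on $[0,\infty)$.
\end{assumption}

Define two constants of the score and a decreasing function on $(0,1)$ by
\begin{equation}\label{eq.omega}
\omega_1=\sup_{0<u<1}\frac{k(u)-\delta}{(1-u)k(u)},\qquad
\omega_2=\sup_{m>0}\frac{\delta-K(m,1)}{A(m,1)},\qquad
R(x)=\frac{2\sqrt{1-x}}{x}.
\end{equation}
Put $\omega=\max(\omega_1,\omega_2)$. By Lemma~\ref{l.ineq}, Assumption~\ref{a.mono} implies Assumption~\ref{a.psi}, and $\kappa\le\omega_1\le\omega<1$.

\begin{theorem}\label{t.global}
Suppose that Assumptions \ref{a.var}--\ref{a.normal} and \ref{a.mono} hold, and that $\limsup_pr<R(\omega)$. Then w.p.a.1 the root $\widehat\bt$ of Theorem~\ref{t.local} is the only root of \eqref{eq.raps} in $\R\times[0,\infty)$.
\end{theorem}

For the converse, we say that \emph{false roots occur at $r$} if the following holds. There are $\eta_0>0$ and a sequence of models satisfying Assumptions \ref{a.var}--\ref{a.normal}, with $\varepsilon=1$, bounded $\gamma_j$, $S\asymp p$ and standardized effect $r$, for which \eqref{eq.raps} has w.p.a.1 a root with $|\beta-\beta_0|\ge\eta_0$.

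\begin{theorem}\label{t.false}
{\rm(i)} Under Assumption~\ref{a.mono}, false roots occur at every $r>R(\omega_1)$.

{\rm(ii)} False roots occur with $a_j$ and $b_j$ free of $j$ in two cases: at every $r>R(\kappa)$ under Assumption~\ref{a.mono}, and at every $r\ge0$ for Tukey's biweight.
\end{theorem}

Theorems~\ref{t.global} and \ref{t.false} match whenever $\omega_2\le\omega_1$. Section~\ref{sec.app} verifies this for the scores below.

\begin{corollary}\label{c.sharp}
For Huber's score with $c\le\sqrt2$ and for every logistic score, $R(\omega_1)$ is the sharp threshold for the consistency of all RAPS roots. For Huber's score with $c=1.345$, we have $6.4<R(\omega_1)<6.5$. For a logistic score,
\[
R(\omega_1)=\frac{2\sqrt{\delta\psi'(0)}}{\psi'(0)-\delta}.
\]
\end{corollary}

\begin{remark}
For standardized continuous traits, $a_j/b_j$ is roughly the ratio of the outcome sample size to the exposure sample size. If $|\beta_0|\le1$, Huber's threshold can be reached only when $a_j/b_j>40$ for some $j$. This agrees with the usually benign behaviour reported by \citet{Zhao20}.
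\end{remark}

\subsection{A Corrected Logistic Score and Testing}

RAPS was designed for pleiotropy with outliers. However, the constant $\delta$ in \eqref{eq.U} is tied to normality, and even symmetric outliers invalidate it.

\begin{theorem}\label{t.incons}
Let $\psi$ satisfy Assumption~\ref{a.mono} or be Tukey's biweight. Suppose that $a_j=b_j=\varepsilon=1$, $\beta_0\ne0$, Assumption~\ref{a.str} holds, and $\alpha_j\sim(1-\pi)\cN(0,1)+\pi\cN(0,\nu_1)$. For each sufficiently large $\nu_1$ and then each sufficiently small $\pi>0$, there is $\eta_0>0$ such that w.p.a.1 no root of \eqref{eq.raps} has $|\beta-\beta_0|\le\eta_0$.
\end{theorem}

The remedy is to replace $\delta$ in \eqref{eq.U} by the observed slope of the score. Let $\chi(t)=\tanh(t/2)$ and $\delta_\chi=\E\chi^2(Z)$, and define
\begin{gather}
W(\bt)=\sum_{j=1}^pW_j(\bt),\qquad W_j(\bt)=\frac{X_j\chi(t_j)}{\sqrt{v_j}}+\beta w_j\chi'(t_j),\label{eq.W}\\
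\Sigma(\bt)=\frac1p\sum_{j=1}^p\chi^2(t_j),\qquad\widetilde\nu(\beta)=\min\{\nu\ge0:\Sigma(\beta,\nu)\le\delta_\chi\}.\label{eq.scale}
\end{gather}
The \emph{corrected logistic score estimator} $\widetilde\beta$ is any zero of $\beta\mapsto W(\beta,\widetilde\nu(\beta))$. We write $\widetilde\nu=\widetilde\nu(\widetilde\beta)$ and $\widetilde\bt=(\widetilde\beta,\widetilde\nu)^\T$. Two nested bisections compute it.

The ingredients are known. The logistic score, with a scale fitted alongside it under symmetric errors, is used by \citet{Wooldridge20} in regression and by \citet{Wang25} in time series. In both works the regressors are observed exactly. Equation \eqref{eq.scale} is Proposal~2 of \citet{Huber64}. The second term in \eqref{eq.W} comes from Stein's identity, in the spirit of the corrected scores of \citet{Stefanski89} and \citet{Nakamura90}.

\begin{assumption}\label{a.sym}
There are a set $\cO\subset\{1,\dots,p\}$ and a constant $c_0>0$ with the following property. The $\alpha_j$, $j\notin\cO$, are symmetric, are tight uniformly in $j$ and $p$, and satisfy $\Prob(\varepsilon+\alpha_j^2\ge c_0)\ge3/4$.
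\end{assumption}

The laws of the $\alpha_j$ with $j\in\cO$ are unrestricted. The last condition only fixes the unit, and it is automatic when $\varepsilon=1$. Put $S_\cO=\sum_{j\in\cO}|\gamma_j|$.

\begin{theorem}\label{t.new}
Suppose that Assumptions \ref{a.var}, \ref{a.str} and \ref{a.sym} hold.

{\rm(i)} There are $c_*,C_*>0$, depending only on $\beta_0$ and the bounds in these assumptions, with the following property. If $|\cO|\le c_*p$ and $\Gamma S_\cO\le c_*S$, then $\widetilde\beta$ exists w.p.a.1 and, uniformly over all zeros,
\[
|\widetilde\beta-\beta_0|\le C_*S_\cO/S+O_p(\rho_p).
\]

{\rm(ii)} If $\cO$ is empty, then
\[
\frac{\widetilde\beta-\beta_0}{\widetilde s}\to_d\cN(0,1),\qquad\text{where}\quad
\widetilde s=\frac{\{\sum_jW_j^2(\widetilde\bt)\}^{1/2}}{|\partial_\beta W(\widetilde\bt)|}=O_p(\rho_p).
\]
\end{theorem}

Part (ii) gives Wald tests and confidence intervals for $\beta_0$ that remain valid under, for example, Cauchy pleiotropy. The estimator also solves the root selection problem.

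\begin{corollary}\label{c.select}
Under Assumptions \ref{a.var}--\ref{a.psi}, the RAPS root nearest to $\widetilde\bt$ equals $\widehat\bt$ w.p.a.1. This holds for every $r$, and in particular for Tukey's biweight.
\end{corollary}

\begin{remark}
The order of the term $S_\cO/S$ cannot be improved in general, by the classical two-point argument for contamination models. Let $\gamma_j=\gamma>0$ for all $j$, and let each index fall in $\cO$ independently with probability $\pi$, so that $S_\cO/S$ is close to $\pi/\gamma$. The total variation distance between $\cN(0,1)$ and $\cN(\pi,1)$ is below $\pi$. Hence $(1-\pi)\cN(0,1)+\pi Q_0=(1-\pi)\cN(\pi,1)+\pi Q_1$ for some laws $Q_0$ and $Q_1$. The effects $\beta_0$ and $\beta_0+\pi/\gamma$ can therefore generate the same distribution of the data.
\end{remark}

\section{Applications}\label{sec.app}

We now compute the constants for the three scores, which proves Corollary~\ref{c.sharp}. In this section $g$, $K$ and $A$ are evaluated at $(m,1)$ with $m\ge0$, and primes on them denote derivatives in $m$. Since $\kappa\le\omega_1$, sharpness follows once $\omega_2\le\kappa$. We also use
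\begin{equation}\label{eq.chord}
\omega_1=\delta\sup_{0<u<1}\frac{1/k(1)-1/k(u)}{1-u}.
\end{equation}

\subsection{Huber's Score}

Here $k(u)=2\Phi(c/\sqrt u)-1$ and $\kappa=c\phi(c)/\delta$. Put $\mu_n=\delta^{-1}\int_{-c}^cy^{2n}\phi(y)\,dy$. From $K=\int_{-c}^c\phi(y-m)\,dy$ and $g'=K$, we obtain
\begin{gather*}
e^{m^2/2}K=\delta\sum_{n\ge0}\frac{\mu_nm^{2n}}{(2n)!},\qquad
-e^{m^2/2}K'=2\kappa\delta\sum_{n\ge0}\frac{c^{2n}m^{2n+1}}{(2n+1)!},\\
e^{m^2/2}g=\delta\sum_{n\ge0}\frac{s_nm^{2n+1}}{(2n+1)!},\qquad s_0=1,\quad s_n=2ns_{n-1}+\mu_n .
\end{gather*}
Thus $-K'\le\kappa(g+mK)=\kappa A'$, provided that
\begin{equation}\label{eq.coef}
2c^{2n}\le s_n+(2n+1)\mu_n\qquad(n\ge0).
\end{equation}
Let $c^2\le2$. For $n=0$, \eqref{eq.coef} is an equality. For $n\ge2$, it follows from $s_n\ge2^nn!\ge2^{n+1}$. For $n=1$, it reads $c^2\le1+2\mu_1$. The ratio
\[
\frac{\mu_1}{c^2}=\frac{\int_0^1x^2e^{-c^2x^2/2}\,dx}{\int_0^1e^{-c^2x^2/2}\,dx}
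\]
decreases in $c$. At $c^2=2$ it equals $1/2-(2e\int_0^1e^{-x^2}dx)^{-1}$, which exceeds $1/4$ because $\int_0^1e^{-x^2}dx\ge26/35>2/e$. Hence $1+2\mu_1\ge1+c^2/2\ge c^2$. Integrating $-K'\le\kappa A'$ now gives $\omega_2\le\kappa$.

For $c=1.345$, we have $\delta\approx0.82137$ and $\kappa\approx0.26440$, so $R(\omega_1)\le R(\kappa)<6.5$. For the other bound, let $\Omega(x)=x^3\phi(x)/\{2\Phi(x)-1\}^2$. Then $(1/k)'(u)=\Omega(c/\sqrt u)/c^2$, and \eqref{eq.chord} gives $\omega_1\le\kappa\sup_{x\ge c}\Omega(x)/\Omega(c)$. Moreover,
\[
\frac{(\log\Omega)'(x)}{x}=\frac{1+2\mu_1(x)}{x^2}-1,\qquad \mu_1(x)=1-\frac{2x\phi(x)}{2\Phi(x)-1},
\]
where $\mu_1(x)$ is the value of $\mu_1$ at tuning constant $x$. The first expression decreases in $x$, is below $0.074$ at $1.345$, and is negative at $1.45$. Therefore $\omega_1\le\kappa\exp\{0.037(1.45^2-1.345^2)\}<0.2674$, and $R(\omega_1)>6.4$.

\subsection{Logistic Score}

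The logistic density is a scale mixture of normal densities \citep{AM74}. Hence $\psi'(t)=\int e^{-t^2/(2s)}\,\Pi(ds)$ for a finite measure $\Pi$ on $(0,\infty)$, and
\[
K(m,u)=\int\Big(\frac{s}{s+u}\Big)^{1/2}\exp\Big\{-\frac{m^2}{2(s+u)}\Big\}\,\Pi(ds).
\]
At $u=1$, the ratio $-K'/(mK)$ is a weighted mean of $1/(s+1)$. Its derivative is $-m$ times the corresponding variance, and its limit at zero is $2\kappa$. Since $K$ decreases,
\[
\delta-K(m,1)\le2\kappa\int_0^myK(y,1)\,dy\le\kappa A(m,1),
\]
so $\omega_2\le\kappa$. The Cauchy--Schwarz inequality gives $3(k')^2\le kk''$, so $1/k$ is concave. The supremum in \eqref{eq.chord} is therefore approached as $u\to0$, and $\omega_1=1-\delta/\psi'(0)$. This yields the formula in Corollary~\ref{c.sharp}. The same argument covers any bounded Lipschitz score whose derivative is such a mixture, for example $t/\sqrt{1+t^2}$ and $\arctan t$.

\subsection{Tukey's Biweight}

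Here $k(u)=\E\{Z^2(1-uZ^2/c^2)_+^2\}$. Thus $\delta\ge1-6/c^2$ and $0<-k'(1)\le6/c^2$, so Assumption~\ref{a.psi} holds when $c^2>12$. Theorem~\ref{t.local} provides a consistent root. Theorem~\ref{t.false}(ii) shows that it need not be the only root, even when $\beta_0=0$, and Corollary~\ref{c.select} identifies it.

\section{Conclusion and Discussion}\label{sec.disc}

We have determined when the RAPS equations identify the causal effect globally. Under normal pleiotropy, the usual Huber score has a unique root below a sharp and rather large threshold, while the biweight has no such guarantee at any effect size. Under heavy-tailed pleiotropy the equations themselves can be biased, and the corrected logistic score removes this bias.

We do not decide the boundary case $r=R(\omega_1)$. For monotone scores other than those treated in Section~\ref{sec.app}, the bounds $R(\omega)$ and $R(\omega_1)$ may differ. As in \citet{Zhao20}, the sampling variances are known and the variants are independent. Our results are asymptotic, and we report no simulations. Correlated variants, overlapping samples and several exposures are natural next steps.

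\section*{Supplementary Materials}
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

\subsection*{S.1\quad Technical Lemmas}

A bar denotes expectation at a fixed $\bt$. We write
\[
\Delta=\beta_0-\beta,\qquad D=\frac{|\Delta|}{\sqrt{1+\beta^2}},\qquad\sigma^2=\varepsilon(1+\beta^2)+\nu,\qquad m_j=\frac{\Delta\gamma_j}{\sqrt{v_j}}.
\]
On $\Theta$ we have $v_j\asymp\sigma^2$. We use the elementary bounds
\begin{equation}\label{s.D}
\sum_j|\gamma_j|\min(D|\gamma_j|,1)\ge S\min(D,1/\Gamma),\qquad
|\Delta|\le2D\sqrt{1+\beta_0^2}\ \ \text{if }D\le\tfrac12 .
\end{equation}
Assumption~\ref{a.str} gives $S\lesssim p$, $p^{-1/2}\lesssim\rho_p$, $\Gamma=o(\sqrt p)$ and
\begin{equation}\label{s.mom}
p+\sum_j|\gamma_j|^3=o(p^{3/2}),\qquad p+\sum_j\gamma_j^4\lesssim\Gamma^2p=o(S^2).
\end{equation}

\begin{lemma}\label{l.max}
Let $f$ be a fixed function of bounded variation, and let $\Xi_j$ be a function of $(X_j,Y_j)$. Let $d_j(\bt)=d(\bt,a_j,b_j,\varepsilon)$ for a fixed semialgebraic function $d$. On any set of $\bt$ where $v_j>0$ and $|d_j|\lesssim1$ for all $j$,
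\[
\E\sup_{\bt}\Big|\sum_jd_j(\bt)\big[\Xi_jf(t_j)-\E\{\Xi_jf(t_j)\}\big]\Big|\lesssim\Big(\sum_j\E\Xi_j^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
A semialgebraic family of sets has finite Vapnik--Chervonenkis (VC) dimension \citep{SY89}. Hence $t_j$ and $d_j$, viewed as functions of $(X_j,Y_j,a_j,b_j,\varepsilon)$ indexed by $\bt$, form VC-subgraph classes of fixed dimension. Monotone transformations preserve this property. A uniformly bounded VC-subgraph class has $L_2(P)$ covering numbers at most $(C/\eta)^C$ at radius $\eta\le1$, for every probability measure $P$ \citep[Lemma 2.6.18 and Theorem 2.6.7]{VW96}. Truncate $d$ at its bound, and write $f$ as a difference of bounded monotone functions. The products $d_j(\bt)f(t_j)$ then obey a covering bound of the same form.

Symmetrize the sum with independent signs, and take $P$ with masses proportional to $\Xi_j^2$. Conditionally on the data, Dudley's entropy integral bounds the expected supremum by $C(\sum_j\Xi_j^2)^{1/2}$ \citep[Lemma 2.3.6 and Corollary 2.2.8]{VW96}. Jensen's inequality completes the proof.
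\end{proof}

Let $H(m,u)=A(m,u)+uK(m,u)$. By Stein's identity, $H$ is the mean of $t\psi(t)$ for $t\sim\cN(m,u)$. Under Assumption~\ref{a.normal}, $t_j\sim\cN(m_j,u_j)$ with $u_j=v_j(\beta,\nu_0)/v_j(\beta,\nu)$, and ${\rm cov}(X_j,t_j)=-\beta a_j/\sqrt{v_j}$. Let a subscript $j$ on $g,K,A,H$ denote evaluation at $(m_j,u_j)$. Stein's identity gives
\begin{equation}\label{s.pop}
\bar U=\sum_j\Big\{\frac{\gamma_jg_j}{\sqrt{v_j}}+\beta w_j(\delta-K_j)\Big\},\qquad\bar V=\sum_jw_j(H_j-\delta).
\end{equation}

\begin{lemma}\label{l.ineq}
Under Assumption~\ref{a.mono}, we have $0<\kappa\le1/2$, $\kappa\le\omega_1<1$ and $\omega_2\le1/2$. Put $\lambda=\omega/(1-\omega)$. At every $(m,u)$,

{\rm(a)} if $u\ge1$, then $0\le\delta-K\le H-\delta$ and $H\ge\delta\sqrt u$;

{\rm(b)} if $u\le1$, then $u(\delta-K)\le\omega A$ and $H\le\delta\sqrt u+A$;

{\rm(c)} if $u\le1$, then $\delta-K\ge\lambda(H-\delta)-\lambda A$.
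\end{lemma}

\begin{proof}
The function $\psi'$ is even, nonnegative, nonconstant and nonincreasing in $|t|$. Hence $K(\cdot,u)$ is even, positive and nonincreasing in $|m|$, and $k'(u)=\E\{(Z^2-1)\psi'(\sqrt uZ)\}/(2u)<0$. Also $\sqrt u\,k(u)=\E\{Z\psi(\sqrt uZ)\}$ is nondecreasing. This gives $0<\kappa\le1/2$, and
\begin{equation}\label{s.k}
uk(u)\le\delta\sqrt u\quad(u\le1),\qquad uk(u)\ge\delta\sqrt u\quad(u\ge1).
\end{equation}
The ratio defining $\omega_1$ is thus below one on $(0,1)$. Its limits at the endpoints are $1-\delta/\psi'(0+)$ and $\kappa$, so $\kappa\le\omega_1<1$.

By symmetry, take $m\ge0$. The function $e^{m^2/(2u)}K=\E\{\psi'(\sqrt uZ)\cosh(mZ/\sqrt u)\}$ is nondecreasing in $m$, so $-u\,\partial_mK\le mK$. Since $K$ is nonincreasing in $m$,
\begin{equation}\label{s.half}
u\{k(u)-K\}\le\int_0^myK(y,u)\,dy\le A/2 .
\end{equation}
In particular, $\omega_2\le1/2$.

(a) We have $K\le k(u)\le\delta$. By \eqref{s.half} and \eqref{s.k}, $H\ge uk(u)+A/2\ge\delta\sqrt u$. Moreover,
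\[
\delta-k(u)\le\delta(1-u^{-1/2})\le\delta(\sqrt u-1)\le uk(u)-\delta,\qquad k(u)-K\le A/2 .
\]
Adding these bounds gives $\delta-K\le H-\delta$.

(b) For $y\ge0$ we have $K(\sqrt uy,u)=\E\psi'\{\sqrt u(y+Z)\}\ge K(y,1)$. Integrating up to $x=m/\sqrt u$ gives $A(m,u)\ge uA(x,1)$. Therefore
\[
u\{\delta-K(m,u)\}\le u\{\delta-K(x,1)\}\le\omega_2A(m,u).
\]
The bound on $H$ follows from $K\le k(u)$ and \eqref{s.k}.

(c) The definition of $\omega_1$ gives $(1-\omega+\omega u)K\le(1-\omega+\omega u)k(u)\le\delta$. Equivalently, $K-\delta\le\lambda(\delta-uK)$. Now substitute $uK=H-A$.
\end{proof}

The next lemma is the global identification inequality. It controls the bias in the first equation by means of the second.

\begin{lemma}\label{l.id}
Suppose that Assumptions \ref{a.normal} and \ref{a.mono} hold, and put $Q=(1+\sqrt{1+r^2})/2$. Then $r<R(\omega)$ if and only if $\omega Q<1$. In that case, for every $\bt\in\Theta$,
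\[
\Delta\bar U+(1+\lambda)|\beta\Delta\bar V|\ge(1-\omega Q)\sum_jA_j .
\]
\end{lemma}

\begin{proof}
The first claim follows from $1+R(x)^2=(2/x-1)^2$. For the second, \eqref{s.pop} gives
\[
\Delta\bar U=\sum_j\{A_j+\beta\Delta w_j(\delta-K_j)\},\qquad\beta\Delta w_j=q_ju_j,\qquad q_j=\frac{\beta\Delta a_j}{v_j(\beta,\nu_0)} .
\]
Set $\tan\vartheta=\beta\{a_j/(b_j+\nu_0)\}^{1/2}$ and $r_j=\beta_0\{a_j/(b_j+\nu_0)\}^{1/2}$. Then $2q_j=r_j\sin2\vartheta+\cos2\vartheta-1$, so
\begin{equation}\label{s.q}
-Q\le q_j\le Q-1 .
\end{equation}
Note that $A_j\ge0$ and that all the $u_j$ lie on the same side of one. There are three cases.

If $\nu\le\nu_0$, then $u_j\ge1$, and Lemma~\ref{l.ineq}(a) gives $|\sum_jw_j(\delta-K_j)|\le\bar V$.

If $\nu>\nu_0$ and $\beta\Delta\le0$, then Lemma~\ref{l.ineq}(b) gives $q_ju_j(\delta-K_j)\ge-\omega QA_j$.

If $\nu>\nu_0$ and $\beta\Delta>0$, then Lemma~\ref{l.ineq}(c) gives
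\[
\Delta\bar U\ge\lambda\beta\Delta\bar V+\{1-\lambda(Q-1)\}\sum_jA_j,\qquad 1-\lambda(Q-1)=\frac{1-\omega Q}{1-\omega}.
\]
The assertion follows in each case.
\end{proof}

\subsection*{S.2\quad Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{t.local}]
Let $\cB$ be the square of half-width $h_p$ centred at $\bt_0$, with negative $\nu$ allowed for the moment. On $\cB$ we have $v_j\asymp u_j\asymp1$ and $|\Delta\gamma_j|\le\Gamma h_p\to0$. Put $\bG=(U,V/\varepsilon)^\T$ and $T=\sum_ja_j/v_{0j}^2\asymp\varepsilon p$.

\emph{Step 1: the mean.} By \eqref{s.pop}, the $j$th summand of $\bar\bG$ has the form
\[
\gamma_j\bF_{1j}(\Delta\gamma_j,\bt)+\bF_{2j}(\Delta\gamma_j,\bt).
\]
The functions $\bF_{1j}$ and $\bF_{2j}$ are respectively odd and even in their first argument. Their derivatives up to order three are uniformly bounded on $[-1,1]\times\cB$. Also $\bF_{2j}(0,\beta,\nu_0)=0$ for every $\beta$, because $u_j=1$ when $\nu=\nu_0$. Taylor expansion gives, uniformly on $\cB$,
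\begin{align*}
\partial_\beta\bar\bG&=-(\delta I,\,0)^\T+O(\Gamma h_pS+p|\nu-\nu_0|),\\
\partial_\nu\bar\bG&=-\delta T\big(\beta_0\kappa,\,(1-\kappa)/\varepsilon\big)^\T+O(h_pp),\\
\bar V(\beta,\nu_0)/\varepsilon&=O(h_p^2S).
\end{align*}
Lemma~\ref{l.max} gives $\sup_\cB\|\bG-\bar\bG\|=O_p(\sqrt p)$. Hence every root in $\cB$ satisfies $p|\nu-\nu_0|\lesssim h_p^2S+O_p(\sqrt p)=o_p(h_pS)$. So w.p.a.1 all these roots lie in the rectangle $\cB'=\{\bt\in\cB:p|\nu-\nu_0|\le h_pS\}$.

\emph{Step 2: contraction.} Use the coordinates $\bx=(S(\beta-\beta_0),\,p(\nu-\nu_0))^\T$. Both half-widths of $\cB'$ are then of order $h_pS$, and $h_pS/\sqrt p\to\infty$. On $\cB'$ the Jacobian of $\bar\bG$ is $-\bJ+o(1)$, where
\[
\bJ=\delta\begin{pmatrix}I/S&\beta_0\kappa T/p\\0&(1-\kappa)T/(\varepsilon p)\end{pmatrix}.
\]
Both $\bJ$ and $\bJ^{-1}$ are bounded.

The map $\bG$ is Lipschitz on $\cB$. The chain rule holds at almost every $\bt$, since $\psi$ has at most countably many corners and each $t_j$ is almost surely a nonconstant analytic function. The random terms in $\nabla_{\bt}\bG$ have the form $d_j\Xi_jf(t_j)$, where $f\in\{\psi,\psi'\}$ and $\Xi_j$ is a monomial of degree at most two in $(X_j,Y_j)$. By Lemma~\ref{l.max} and \eqref{s.mom},
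\[
\sup_\cB\|\nabla_{\bt}\bG-\nabla_{\bt}\bar\bG\|=O_p(\Gamma\sqrt p)=o_p(S).
\]
Thus $\bx\mapsto\bx+\bJ^{-1}\bG$ has Lipschitz constant $o_p(1)$ on $\cB'$, and its value at the origin is $O_p(\sqrt p)$. It is w.p.a.1 a contraction of $\cB'$ into itself. Its unique fixed point satisfies $\widehat\bx=\bJ^{-1}\bG(\bt_0)+o_p(\sqrt p)$. In particular $\widehat\nu-\nu_0=O_p(p^{-1/2})$, so $\widehat\nu>0$ w.p.a.1 by Assumption~\ref{a.normal}.

\emph{Step 3: the limit law.} Evaluate all terms at $\bt_0$, and put $X_j^\perp=X_j/\sqrt{v_j}+\beta_0w_jt_j$. Then
\begin{align*}
\delta I(\widehat\beta-\beta_0)&=U-\frac{\beta_0\kappa}{1-\kappa}V+o_p(\sqrt p)\\
&=\sum_j\Big[X_j^\perp\psi(t_j)-\frac{\beta_0w_j}{1-\kappa}\{t_j\psi(t_j)-\delta\}\Big]+o_p(\sqrt p).
\end{align*}
The jointly normal variables $X_j^\perp$ and $t_j\sim\cN(0,1)$ are uncorrelated, hence independent. Moreover, $\E(X_j^\perp)^2=\gamma_j^2/v_{0j}+a_j(b_j+\nu_0)/v_{0j}^2$. The two terms in the bracket are centred, and they are uncorrelated by parity. The sum therefore has variance $B\asymp S+\varepsilon p\asymp p$. Lyapunov's condition follows from \eqref{s.mom}.

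Finally, Lemma~\ref{l.max} with $f=1$ gives $\sup_\cB|\sum_j(X_j^2-a_j-\gamma_j^2)/v_j|=o_p(S)$. Together with $\max_j|v_j(\widehat\bt)/v_{0j}-1|=o_p(1)$, this proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.global}]
All bounds below are uniform over the set of roots.

\emph{Step 1: a bound on $\nu$.} The weights $w_j$ are mutually comparable and $\psi$ is bounded. Hence $V=0$ implies, for $\nu>0$,
\[
p\lesssim\sum_j|t_j|\le\Big(\frac{1+\beta^2}{\nu}\Big)^{1/2}\sum_j(|X_j|+|Y_j|).
\]
By Chebyshev's inequality, the last sum is at most $Cp$ w.p.a.1. So there is a constant $M$ such that w.p.a.1 every root satisfies
\begin{equation}\label{s.nu}
\nu\le M(1+\beta^2).
\end{equation}

\emph{Step 2: localization of $\beta$.} Expand $t_j\psi(t_j)=(Y_j-\beta X_j)\psi(t_j)/\sqrt{v_j}$. The coefficients $\sigma v_j^{-1/2}$, $\sigma\beta a_jv_j^{-3/2}$ and $\sigma\beta^2a_jv_j^{-3/2}$ are bounded on all of $\Theta$. Lemma~\ref{l.max} therefore gives
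\begin{equation}\label{s.unif}
\sup_\Theta\big\{\sigma|U-\bar U|+\sigma|\beta|\,|V-\bar V|\big\}=O_p(\sqrt p).
\end{equation}

We claim that $|g_j|\gtrsim\min(D|\gamma_j|,1)$ under \eqref{s.nu}. By symmetry, suppose that $\Delta\gamma_j\ge0$. The density $f_j$ of $Y_j-\beta X_j$ satisfies $f_j(x)\ge f_j(-x)$ for $x>0$, and
\[
g_j=\int_0^\infty\psi(x/\sqrt{v_j})\{f_j(x)-f_j(-x)\}\,dx .
\]
This integral does not increase if $v_j$ is replaced by $C(1+\beta^2)$, where $C$ is a constant with $C(1+\beta^2)\ge\max\{v_j,v_j(\beta,\nu_0)\}$. The result is $g(m,u)$ with $m=D|\gamma_j|/\sqrt C$ and $u\le1$. For $m\ge0$ we have $\partial_ug=\partial_mK/2\le0$, and $g(\cdot,1)$ is concave. Thus $g(m,u)\ge g(m,1)\ge g(1,1)\min(m,1)$, which proves the claim.

At a root with $\Delta\ne0$, multiply the inequality of Lemma~\ref{l.id} by $\sigma/|\Delta|$. Since $\sigma A_j/|\Delta|\asymp|\gamma_jg_j|$, the claim, \eqref{s.D} and \eqref{s.unif} give $S\min(D,1/\Gamma)=O_p(\sqrt p)$. As $\Gamma\rho_p\to0$, it follows that $D=O_p(\rho_p)$, and then $\Delta=O_p(\rho_p)$.

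\emph{Step 3: localization of $\nu$.} For $|\Delta|\le1$, Lemma~\ref{l.max} gives $\sup\sigma^3|V-\bar V|/\varepsilon=O_p(\sqrt p)$. If $\nu\le\nu_0$, then Lemma~\ref{l.ineq}(a) yields
\[
\sigma^3\bar V/\varepsilon\gtrsim\sum_j\sqrt{v_j}\,(\sqrt{u_j}-1)\gtrsim p(\nu_0-\nu).
\]
If $\nu>\nu_0$, then $\sigma\asymp1$ by \eqref{s.nu}. Lemma~\ref{l.ineq}(b) and $A_j\lesssim\Delta^2\gamma_j^2$ yield
\[
p(\nu-\nu_0)\lesssim\sigma^3|\bar V|/\varepsilon+\Delta^2S .
\]
At a root, $\Delta^2S=o_p(\sqrt p)$, so $\nu-\nu_0=O_p(p^{-1/2})$ in both cases. All roots thus lie w.p.a.1 in the square of Theorem~\ref{t.local}, where $\widehat\bt$ is the only one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.false}]
Take $\beta_0=r$ and $a_j=b_j+\nu_0$ for all $j$, so that \eqref{eq.r} equals $r$. Put $q(\beta)=\beta\Delta/(1+\beta^2)$. The calculation leading to \eqref{s.q} shows that, when $r>0$, $q$ attains its maximum $Q-1$ in $(0,\beta_0)$.

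(i) Let $L>0$ and $\eta\in(0,1)$ be constants to be chosen, and set $\nu_0=\eta/2$. Give $\lfloor\eta p\rfloor$ instruments $(\gamma_j,a_j)=(L/\eta,1)$, and give the others $(\gamma_j,a_j)=(0,\eta)$. Assumptions \ref{a.var}--\ref{a.normal} hold with $\varepsilon=1$. Use the coordinates $(\beta,u)\in(0,\beta_0)\times(0,1)$ defined by
\[
\nu=\nu_0+\eta(1+\beta^2)(1/u-1).
\]
The null instruments then have $u_j=u$ and $w_j=u/(1+\beta^2)$. Let first $p\to\infty$ and then $\eta\to0$. By \eqref{s.pop}, locally uniformly,
\begin{equation}\label{s.limit}
\frac1p\big(\Delta\bar U,\ (1+\beta^2)\bar V\big)\to\big(\cA(\beta)-q(\beta)P_1(u),\ \cA(\beta)-P_2(u)\big),
\end{equation}
where
\[
\cA(\beta)=\frac{L\psi(\infty)\Delta}{\sqrt{1+\beta^2}},\qquad P_1(u)=u\{k(u)-\delta\},\qquad P_2(u)=u\{\delta-uk(u)\}.
\]
The functions $P_1$ and $P_2$ are positive, analytic and nonconstant on $(0,1)$. Since $r>R(\omega_1)$,
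\[
\inf_{0<u<1}\frac{P_2(u)}{P_1(u)}=\frac{1-\omega_1}{\omega_1}<Q-1 .
\]
We can therefore fix $u$ with $P_2(u)/P_1(u)<Q-1$ and $P_2'(u)\ne0$.

The equation $q(\beta)=P_2(u)/P_1(u)$ is quadratic. It has two simple solutions in $(0,\beta_0)$, at which $q'$ has opposite signs. For each solution, choose $L$ so that $\cA(\beta)=P_2(u)$. This gives a zero of the limit in \eqref{s.limit}, with Jacobian determinant
\[
\cA'\,(qP_1'-P_2')+q'P_1P_2' .
\]
At both solutions $\cA'<0$, and $qP_1'-P_2'$ has the same value. The last term is nonzero and has opposite signs at the two solutions. Hence at least one determinant is nonzero. Fix that solution and its $L$.

By Brouwer's theorem, every continuous map that is sufficiently close to the limit on a small closed disc around this nondegenerate zero has a zero in the disc. Now fix $\eta$ small. By Lemma~\ref{l.max}, $(U-\bar U)/p$ and $(V-\bar V)/p$ tend to zero in probability, uniformly on the disc. So w.p.a.1 there is a root in the disc, where $\beta$ is bounded away from $\beta_0$.

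(ii) Take $a_j=1$ and $b_j=\nu_0=1/2$. Let $\gamma_j=\gamma>1$ for $\lfloor\pi p\rfloor$ instruments and $\gamma_j=0$ for the others. All the $u_j$ are equal, and we use the coordinates $(\beta,y)$ defined by $u_j=1+\pi y$. On compact sets these correspond to $\nu>0$ once $\pi$ is small. Let first $p\to\infty$ and then $\pi\to0$. Locally uniformly,
\[
\frac{\Delta\bar U}{\pi p}\to A+q(\delta-K)+q\kappa\delta y,\qquad
\frac{(1+\beta^2)\bar V}{\pi p}\to H-\delta+(1-\kappa)\delta y,
\]
where $A,K,H$ are evaluated at $(\Delta\gamma/\sqrt{1+\beta^2},\,1)$. Subtracting $\kappa q/(1-\kappa)$ times the second limit from the first leaves
\[
\Psi(\beta)=A+q(\delta-K)-\frac{\kappa q}{1-\kappa}(H-\delta).
\]
Suppose that $\Psi$ has strictly opposite signs at the ends of a closed interval not containing $\beta_0$. On that interval, the second limit has strictly opposite signs at $y=\pm y_0$ for large $y_0$. These signs persist for a small fixed $\pi$. By Lemma~\ref{l.max}, they also hold w.p.a.1 for the corresponding combinations of $U$ and $V$. The Poincar\'e--Miranda theorem then gives a root with $\beta$ in the interval. It remains to find such an interval.

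Under Assumption~\ref{a.mono}, $r>R(\kappa)$ means $\kappa Q>1$. We have $\Psi(0)=A>0$. At the maximizer of $q$, we have $\Psi=A(1-\kappa Q)/(1-\kappa)+O(1)\to-\infty$ as $\gamma\to\infty$.

For the biweight, $A(m,1)>0$ when $m\ne0$, and $A,K,H\to0$ as $|m|\to\infty$. Hence, as $\gamma\to\infty$,
\[
\Psi(\beta_0+1/\gamma)\to A\big((1+\beta_0^2)^{-1/2},1\big)>0,\qquad
\Psi(\beta_0+1)\to\frac{\delta\,q(\beta_0+1)}{1-\kappa}<0 .
\]
In both cases a large fixed $\gamma$ provides the interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.incons}]
At $\beta=\beta_0$, the law of $t_j$ is $(1-\pi)\cN(0,u)+\pi\cN(0,Lu)$, where
\[
u=\frac{\beta_0^2+2}{\beta_0^2+1+\nu}\le2,\qquad L=\frac{\beta_0^2+1+\nu_1}{\beta_0^2+2}.
\]
Apply \eqref{s.pop} to each component. Since $\beta_0\ne0$, the equations $\bar U=\bar V=0$ at $\beta_0$ read
\[
(1-\pi)k(u)+\pi k(Lu)=\delta=(1-\pi)uk(u)+\pi Lu\,k(Lu).
\]
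For fixed $L$ they force $k(u)=\delta+O(\pi)$ and $uk(u)=\delta+O(\pi)$, so $u=1+O(\pi)$. The function $\Lambda(u)=(1-\kappa+\kappa u)k(u)-\delta$ satisfies $\Lambda(1)=\Lambda'(1)=0$. Combining the two equations gives
\[
0=(1-\pi)\Lambda(u)+\pi\Lambda(Lu)=\pi\Lambda(L)+O(\pi^2).
\]
As $L\to\infty$, $\Lambda(L)$ tends to $\infty$ under Assumption~\ref{a.mono}, by \eqref{s.k}, and to $-\delta$ for the biweight. So for large $\nu_1$ and then small $\pi$ there is no solution.

The function $p^{-1}(\bar U,\bar V)(\beta_0,\cdot)$ is continuous and free of $p$. It is therefore bounded away from zero on each compact range of $\nu$. For $|\Delta|\le1$, the function $p^{-1}(\bar U,\bar V)$ is Lipschitz in $\beta$ with a constant of order $p^{-1}\sum_j\E(1+X_j^2+Y_j^2)\lesssim1$. Hence it stays bounded away from zero for $|\Delta|\le\eta_0$, with $\eta_0$ small. The proof of \eqref{s.nu} applies here, since $\psi$ is bounded and $\E\alpha_j^2\lesssim1$. It confines these roots to a compact range of $\nu$, and Lemma~\ref{l.max} completes the proof.
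\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.new}]
\emph{Step 1: the scale.} For $p\ge2$, almost surely no $\beta$ makes all residuals vanish. Then $\Sigma$ is continuous and decreases strictly to zero in $\nu$, so $\widetilde\nu(\cdot)$ is well defined and continuous. Lemma~\ref{l.max} gives $\sup_\Theta|\Sigma-\bar\Sigma|=O_p(p^{-1/2})$.

There is $c_1>0$ such that
\begin{equation}\label{s.anti}
\Prob(|Y_j-\beta X_j|\ge c_1)\ge3/8\qquad(j\notin\cO,\ \beta\in\R).
\end{equation}
If $\varepsilon\ge c_0/2$, this follows from the bounded density of $\sqrt{b_j}\,\zeta_j$. Otherwise $\Prob(\alpha_j^2\ge c_0/2)\ge3/4$, and symmetry gives $\Prob(|x+\alpha_j|\ge c_1)\ge\Prob(|\alpha_j|\ge c_1)/2$ for every $x$.

Take $c_*\le\min(1/20,\delta_\chi/2)$, and note that $\delta_\chi\le1/4$. By \eqref{s.anti}, there is $c_2>0$ such that $\bar\Sigma\ge1/3$ whenever $\sigma^2\le c_2$. At $\nu=M(1+\beta^2)$ we have $t_j^2\le(X_j^2+Y_j^2)/M$. Tightness and $S\lesssim p$ then give $\bar\Sigma\le3\delta_\chi/4$ for a large constant $M$. Therefore w.p.a.1 the whole curve $\{(\beta,\widetilde\nu(\beta)):\beta\in\R\}$ lies in
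\[
\mathcal R=\{\bt\in\Theta:\ c_2\le\sigma^2\le(M+1)(1+\beta^2)\}.
\]

\emph{Step 2: proof of {\rm(i)}.} Stein's identity in $\xi_j$, applied conditionally on $(\alpha_j,\zeta_j)$, gives
\begin{equation}\label{s.stein}
\E W_j(\bt)=\gamma_j\,\E\chi(t_j)/\sqrt{v_j}
\end{equation}
for every $j$ and $\bt$. For $j\notin\cO$, write $t_j=m_j+N_j$, where
\[
N_j=(\alpha_j+\sqrt{b_j}\,\zeta_j-\beta\sqrt{a_j}\,\xi_j)/\sqrt{v_j}.
\]
These variables are symmetric and uniformly tight on $\mathcal R$. Since $\chi'>0$, the function $m\mapsto\E\chi(m+N_j)$ is odd and increasing, and its derivative on $[-1,1]$ is uniformly bounded away from zero. Also $|m_j|\gtrsim D|\gamma_j|$ on $\mathcal R$. For $j\in\cO$, we have $\sigma|\E W_j|\lesssim|\gamma_j|$. By \eqref{s.D}, there are $c_3,C_3>0$, free of $c_*$, such that
\begin{equation}\label{s.sign}
{\rm sgn}(\Delta)\,\sigma\bar W\ge c_3S\min(D,1/\Gamma)-C_3S_\cO\qquad\text{on }\mathcal R .
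\end{equation}
Both $\sigma/\sqrt{v_j}$ and $\sigma\beta w_j$ are bounded on $\Theta$. So Lemma~\ref{l.max}, with $\Xi_j\in\{1,X_j\}$, gives $\sup_\Theta\sigma|W-\bar W|=O_p(\sqrt p)$. No moment of $Y_j$ is used.

At every zero we thus have $\min(D,1/\Gamma)\le C_3S_\cO/(c_3S)+O_p(\rho_p)$. If also $c_*\le c_3/(4C_3)$, the right side is at most $1/(2\Gamma)$ w.p.a.1. It then bounds $D$ itself, and \eqref{s.D} gives the stated inequality. As $|\beta|\to\infty$ we have $D\to1$, so by \eqref{s.sign}, w.p.a.1 $W(\beta,\widetilde\nu(\beta))$ has the sign of $\Delta$ for large $|\beta|$. A zero exists by continuity.

\emph{Step 3: expansion.} Let $\cO$ be empty. Put $\nu_*=\min\{\nu\ge0:\bar\Sigma(\beta_0,\nu)\le\delta_\chi\}$ and $\bt_*=(\beta_0,\nu_*)^\T$. By Steps 1 and 2, $\varepsilon+\nu_*$ and, w.p.a.1, $\varepsilon+\widetilde\nu$ lie in a fixed compact subinterval of $(0,\infty)$. For such $\nu$ and $|\Delta|\le1$, we have $|\partial_\beta\bar\Sigma|\lesssim1$. By \eqref{s.anti} and tightness,
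\[
-\partial_\nu\bar\Sigma(\beta_0,\nu)=\frac1p\sum_j\frac{\E\{t_j\chi(t_j)\chi'(t_j)\}}{v_j}\gtrsim1 .
\]
If $\widetilde\nu>\nu_*$, then $\Sigma(\widetilde\bt)=\delta_\chi\ge\bar\Sigma(\bt_*)$. If $\widetilde\nu<\nu_*$, then $\Sigma(\widetilde\bt)\le\delta_\chi=\bar\Sigma(\bt_*)$. In either case $|\widetilde\nu-\nu_*|\lesssim|\widetilde\beta-\beta_0|+O_p(p^{-1/2})$, and hence
\begin{equation}\label{s.rate}
\|\widetilde\bt-\bt_*\|=O_p(\rho_p).
\end{equation}

Work on the square of half-width $h_p$ around $\bt_*$, with $h_p$ as in Theorem~\ref{t.local}. The entries of $\nabla W_j$ are sums of terms $d_jX_j^if(t_j)$, where $d_j$ is bounded, $i\le2$, and $f$ is one of $\chi,\chi',\chi'',t\chi',t\chi''$. Lemma~\ref{l.max} and \eqref{s.mom} give $\sup\|\nabla W-\nabla\bar W\|=o_p(S)$. By \eqref{s.stein}, $\bar W=\sum_j\gamma_jF_j(\Delta\gamma_j,\bt)$, where
\[
F_j(\mu,\bt)=v_j^{-1/2}\,\E\chi(\mu/\sqrt{v_j}+N_j).
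\]
This function is odd in $\mu$ and has uniformly bounded second derivatives. Thus $\nabla\bar W=(-I_*,0)^\T+O(\Gamma h_pS)$, where $I_*=\sum_j\gamma_j^2\,\partial_\mu F_j(0,\bt_*)\asymp S$. The mean value theorem and \eqref{s.rate} give
\begin{equation}\label{s.lin}
I_*(\widetilde\beta-\beta_0)=W(\bt_*)+o_p(\sqrt p),\qquad\partial_\beta W(\widetilde\bt)=-I_*\{1+o_p(1)\}.
\end{equation}

\emph{Step 4: the variance.} The variables $W_j(\bt_*)$ are independent and centred, and $|W_j(\bt_*)|\lesssim1+|X_j|$. Let $Z_1$ be the standardized version of $\sqrt{b_j}\,\zeta_j-\beta_0\sqrt{a_j}\,\xi_j$. Then $\sqrt{a_j}\,\xi_j$ is a multiple of $Z_1$ plus $e_jZ_2$. Here $Z_2$ is standard normal and independent of $(Z_1,\alpha_j)$, and $e_j^2=a_jb_j/(b_j+\beta_0^2a_j)\asymp\varepsilon$. Consequently,
\[
W_j(\bt_*)=\frac{\gamma_j\chi(t_j)}{\sqrt{v_j}}+\frac{e_jZ_2\chi(t_j)}{\sqrt{v_j}}+\{\text{an even function of }(Z_1,\alpha_j)\}.
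\]
The three terms are orthogonal. With \eqref{s.anti}, this gives $\E W_j^2(\bt_*)\gtrsim\gamma_j^2+\varepsilon$, so $B_*=\sum_j\E W_j^2(\bt_*)\asymp p$. By \eqref{s.mom}, Lyapunov's theorem gives $W(\bt_*)/\sqrt{B_*}\to_d\cN(0,1)$, and Chebyshev's inequality gives $\sum_jW_j^2(\bt_*)/B_*\to_p1$. Finally, $\|\nabla W_j\|\lesssim1+X_j^2$ on the square, so
\[
\sum_j\{W_j(\widetilde\bt)-W_j(\bt_*)\}^2=O_p(\rho_p^2\Gamma^2p)=o_p(p).
\]
Hence $\widetilde s=\sqrt{B_*}\,I_*^{-1}\{1+o_p(1)\}$, and \eqref{s.lin} proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.select}]
Assumption~\ref{a.normal} implies Assumption~\ref{a.sym} with $\cO$ empty, and it gives $\nu_*=\nu_0$. By \eqref{s.rate} and Theorem~\ref{t.local}, both $\widetilde\bt$ and $\widehat\bt$ are within $O_p(\rho_p)$ of $\bt_0$. Every other root is w.p.a.1 farther than $h_p$ from $\bt_0$, and $\rho_p=o(h_p)$.
\end{proof}

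\end{document}
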